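\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\FP{\mathrm{FP}}
\def\eps{\varepsilon}
\def\gen#1{\langle#1\rangle}
\def\abs#1{\lvert#1\rvert}

\begin{document}

\title{Sublinearly close subgroups and finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group and a finitely generated, infinitely presented group which are sublinearly bilipschitz equivalent. This answers a question of Cornulier. The additive error of the equivalence is logarithmic, and the second group is not even of type $\FP_2$.

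The two groups are amalgamated products of the same two factors. They are glued along different subgroups, which have distance $0$ in the angle metric of Kr\"on, Lehnert, Seifter and Teufl. We give a criterion under which such a change of gluing preserves the geometry up to a sublinear error.

We also show that logarithmic errors do preserve finite presentability when the isodiametric function is subexponential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

Whether a finitely generated group is finitely presented can be read from its large-scale geometry. The property is invariant under quasi-isometries, and so are its homological versions $\FP_n$, see Alonso~\cite{alonso}. Asymptotic cones retain less information. Gromov~\cite{gromov} observed that a group is finitely presented if all its cones are simply connected. However, lattices in $\mathrm{SOL}$ have the same cones as the infinitely presented lamplighter group, see \cite[Section~9]{cornulier2008}.

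In 2011 Cornulier~\cite{cornulier2011} introduced a relation which lies between these two. A \emph{sublinear bilipschitz equivalence} is defined like a quasi-isometry, except that the additive error at distance $r$ from the origin may be as large as $v(r)$, for some function $v(r)=o(r)$. These are the maps which induce bilipschitz homeomorphisms between all asymptotic cones with fixed base point. The case $v=\log$ arises in the structure theory of Lie groups.

In \cite{cornulier2019} he proved that hyperbolicity, subexponential growth and the space of ends of a group are invariant under this relation. He also proved that finite presentability is preserved provided that loops of length $r$ can be filled inside balls of radius $O(r)$ \cite[Theorem~1.18]{cornulier2019}. Llosa Isenrich, Pallier and Tessera~\cite{lpt} used fillings of this kind to compare Dehn functions of equivalent nilpotent groups. For general groups the following problem was posed in \cite[Question~1.20(1)]{cornulier2019}, and to our knowledge it has remained open: can a finitely presented group be sublinearly bilipschitz equivalent to a finitely generated, infinitely presented group?

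Our main result (Theorem~\ref{theorem:main}) is that it can. We construct a finitely presented group $G$, a finitely generated group $H$ which is not of type $\FP_2$, and a bijection $f$ between them, such that both $f$ and $f^{-1}$ satisfy an estimate of the form
\[ d(f(x),f(y)) \le \lambda\, d(x,y) + \lambda\log(2+\abs x+\abs y). \]

The starting point is an idea of Kr\"on, Lehnert, Seifter and Teufl~\cite{klst}. They compare two unbounded subsets of a metric space by measuring their distance relative to the distance from a base point, and they identify subsets which stay sublinearly close. In a nilpotent Lie group this identifies cyclic subgroups whose generators have the same leading term in the descending central series. Such subgroups may intersect trivially, so the identification loses algebraic information. We exploit this loss by using sublinearly close subgroups as edge groups.

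More precisely, we find two sublinearly close copies of a lamplighter group $C$ in an infinitely presented group $B$. We attach a finitely presented group $A\supseteq C$ to $B$ along one copy or along the other. The relations of the chosen copy then follow from finitely many relations. For one choice this accounts for all the relations missing from a finite presentation of $B$, and for the other it does not. The two amalgams nevertheless have the same geometry up to a logarithmic error. The difficulty in proving this is that a short path far from the origin may cross many cosets of $C$ and pick up an error at each crossing. We arrange that all but four of these errors are absorbed by the multiplicative constant.

Several ingredients are borrowed. The group $A$ combines Baumslag's metabelian group~\cite{baumslag} with the Rips construction~\cite{rips}. The group $B$ uses Higman's embedding theorem~\cite{higman}, and deriving relations from the graph of a homomorphism is a variant of the rope trick in his proof. The extension in Section~\ref{section:extension} is modelled on groups of B.~H.~Neumann~\cite{neumann} and on the diagonal products of Brieussel and Zheng~\cite{bz}. Building maps between graphs of groups one vertex space at a time is standard for quasi-isometries, see for instance~\cite{pw}. We do not settle the second part of Cornulier's question, which concerns one-relator groups.

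\vspace{2mm}

Here is an outline of the remaining sections.
\begin{compactitem}
\item Section~\ref{section:closeness} fixes the terminology.
\item Section~\ref{section:construction} shows when an edge group can be replaced by a sublinearly close one (Theorem~\ref{theorem:regluing}).
\item Section~\ref{section:lamplighter} constructs the pair $(A,C)$.
\item Section~\ref{section:extension} constructs the extension of $C$ which supplies infinitely many independent relations.
\item Section~\ref{section:main} contains the main theorem and its proof.
\item Section~\ref{section:limits} gives two restrictions on the size of the error.
\item Appendix~\ref{appendix:known} proves three standard facts in the form in which we use them.
\end{compactitem}

\section{Sublinear closeness}
\label{section:closeness}

Finitely generated groups carry left-invariant word metrics, and $\abs g=d(1,g)$. Throughout, $v\colon[0,\infty)\to[1,\infty)$ is a non-decreasing function with $v(r)=o(r)$ and $v(2r)=O(v(r))$. By $v=\log$ we mean $v(r)=\log(e+r)$.

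\begin{definition}[\cite{cornulier2019}]
A map $f$ between finitely generated groups is \emph{$O(v)$-Lipschitz} if there is a constant $\lambda$ such that
\[ d(f(x),f(y))\le\lambda\,d(x,y)+\lambda\,v(\abs x+\abs y) \]
for all $x,y$. Two groups are \emph{$O(v)$-bilipschitz equivalent} if there are $O(v)$-Lipschitz maps in both directions whose two compositions move each point $x$ by $O(v(\abs x))$. They are \emph{sublinearly bilipschitz equivalent} if this holds for some $v$.
\end{definition}

\begin{definition}[\cite{klst}]
Two unbounded subsets $X,Y$ of a finitely generated group are \emph{sublinearly close} if for every $\eps>0$ there is $r\ge0$ such that each $y\in Y$ satisfies $d(x,y)\le\eps\abs x+r$ for some $x\in X$, and the same holds with $X$ and $Y$ interchanged.
\end{definition}

In the language of \cite{klst}, this says that $X$ and $Y$ have distance $0$ in the angle metric.

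\begin{example}
Let $x,y$ be the standard generators of the integer Heisenberg group and let $z=[x,y]$. Then $d(x^n,(xz)^n)=\abs{z^n}=O(\abs n^{1/2})$. Thus $\gen x$ and $\gen{xz}$ are sublinearly close, although their intersection is trivial.
\end{example}

We need a version of this example for larger subgroups. Let $A$ be a finitely generated group, $\chi\colon A\to\Z$ a homomorphism, and $C\le A$ a subgroup which contains an element $t$ with $\chi(t)=1$. Put $K=C\cap\ker\chi$, so that $C=K\rtimes\gen t$.

\begin{definition}
Let $P$ be a finitely generated group. Two homomorphisms $\pi_0,\pi_1\colon C\to P$ are \emph{$v$-close} if they agree on $K$ and
\[ \abs{\pi_0(t)^{-n}\pi_1(t)^n}=O(v(\abs n)) \qquad (n\in\Z). \]
\end{definition}

Given such homomorphisms, put $B=A\times P$. Define embeddings $\iota_0,\iota_1\colon C\to B$ and elements $\delta(n)\in B$ by
\[ \iota_\nu(c)=(c,\pi_\nu(c)), \qquad
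   \delta(n)=\iota_0(t)^{-n}\iota_1(t)^n=\bigl(1,\pi_0(t)^{-n}\pi_1(t)^n\bigr). \]

\begin{lemma}
If $\pi_0$ and $\pi_1$ are $v$-close, then
\begin{equation}\label{equation:difference}
\iota_1(c)=\iota_0(c)\,\delta(\chi(c)) \qquad\text{for all } c\in C.
\end{equation}
In particular, $\iota_0(C)$ and $\iota_1(C)$ are sublinearly close in $B$.
\end{lemma}

\begin{proof}
Write $c=kt^n$ with $k\in K$ and $n=\chi(c)$. Then \eqref{equation:difference} follows from $\iota_0(k)=\iota_1(k)$. The second claim holds because $\abs{\delta(n)}=O(v(\abs n))$ and $\abs n=O(\abs{\iota_\nu(c)})$ for $\nu=0,1$.
\end{proof}

\section{Regluing an amalgam}
\label{section:construction}

We keep the notation $A,\chi,C,K,t$. For a finitely generated group $P$ and a homomorphism $\pi\colon C\to P$ let
\[ \Gamma(P,\pi)=A*_C(A\times P) \]
be the amalgam in which $c\in C\le A$ is identified with $(c,\pi(c))$. From now on $A$ denotes the left-hand factor of this amalgam.

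The following condition allows us to choose an origin for $\chi$ on each coset $aC\ne C$ in a controlled way.

\begin{definition}
An \emph{offset function} for $(A,C,\chi)$ is a map $j\colon A\setminus C\to\Z$ such that $\abs{j(a)}=O(\abs a)$ and
\[ j(cac')=j(a)+\chi(c') \qquad\text{for all } a\in A\setminus C \text{ and } c,c'\in C. \]
\end{definition}

\begin{example}
Let $A$ be free on $s,t$, let $C=\gen t$, and let $\chi$ be the exponent sum of $t$. The exponent of the terminal power of $t$ in a reduced word is an offset function. In contrast, no offset function exists if some element of $A\setminus C$ commutes with $t$.
\end{example}

\begin{theorem}\label{theorem:regluing}
Suppose that $(A,C,\chi)$ has an offset function and that $\pi_0,\pi_1\colon C\to P$ are $v$-close. Then there is a bijection $f\colon\Gamma(P,\pi_0)\to\Gamma(P,\pi_1)$ such that $f$ and $f^{-1}$ are $O(v)$-Lipschitz.
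\end{theorem}

The proof occupies the rest of this section. Put $\Gamma_\nu=\Gamma(P,\pi_\nu)$ and $B=A\times P$. Fix finite symmetric generating sets $S_A$ of $A$ and $S_P$ of $P$, and let $S_B=(S_A\times\{1\})\cup(\{1\}\times S_P)$. We write $\abs{\,\cdot\,}_\nu$ and $d_\nu$ for length and distance in $\Gamma_\nu$ with respect to $S_A\cup S_B$.

The identity of $A$ and the first projection of $B$ define a retraction $\Gamma_\nu\to A$ which does not increase lengths. We extend $\chi$ to $B$ and to $\Gamma_\nu$ through this retraction. Choose $\lambda\ge1$ such that
\begin{equation}\label{equation:constants}
\abs{\chi(g)}\le\lambda\abs g_\nu,\qquad
\abs{j(a)}\le\lambda\abs a_A,\qquad
\abs{\delta(n)}_B\le\lambda\min\{\abs n,v(\abs n)\}
\end{equation}
for all $g\in\Gamma_\nu$, $a\in A\setminus C$ and $n\in\Z$.

Next we choose transversals which serve both amalgams. Since $j(at^n)=j(a)+n$, every coset $aC\ne C$ contains an element on which $j$ vanishes. Let $T_A$ consist of one such element from each of these cosets.

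Let $B^0$ be the kernel of $\chi$ on $B$ and let $\bar K=\iota_0(K)=\iota_1(K)$. Let $T_B\subseteq B^0$ consist of one element from each left coset of $\bar K$ in $B^0$ other than $\bar K$. For both values of $\nu$ we have
\[ B=B^0\,\iota_\nu(C) \qquad\text{and}\qquad B^0\cap\iota_\nu(C)=\bar K. \]
Hence $T_B\cup\{1\}$ is a left transversal for $\iota_0(C)$ and also for $\iota_1(C)$.

By the normal form theorem \cite[Section~I.1.2]{serre}, each $g\in\Gamma_\nu$ has a unique expression
\[ g=x_1\dotsm x_m\,c, \]
where $m\ge0$, $c\in C$, and the letters $x_i$ belong alternately to $T_A$ and $T_B$. We put $h(g)=\chi(c)$. We say that $g$ \emph{ends in $T_A$} if $m\ge1$ and $x_m\in T_A$.

Let $f\colon\Gamma_0\to\Gamma_1$ be the bijection which preserves normal forms. Interchanging $\pi_0$ and $\pi_1$ replaces $f$ by $f^{-1}$ and $\delta(n)$ by $\delta(n)^{-1}$. It therefore suffices to estimate $f$.

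\begin{lemma}\label{lemma:rules}
Let $g\in\Gamma_0$, $a\in A$ and $b\in B$.
\begin{compactenum}[\normalfont(a)]
\item We have $f(ga)=f(g)\,a$.
\item We have $h(gb)=h(g)+\chi(b)$ and $f(gb)=f(g)\,\delta(h(g))^{-1}\,b\,\delta(h(gb))$.
\item If $g$ does not end in $T_A$ and $a\notin C$, then $ga$ ends in $T_A$ and $h(ga)=j(a)$.
\item If $g$ ends in $T_A$ and $b\notin\iota_0(C)$, then $gb$ does not end in $T_A$.
\end{compactenum}
\end{lemma}

\begin{proof}
Write the normal form of $g$ as $wxc$, where $x\in T_A\cup\{1\}$ and the word $w$ is empty or has its last letter in $T_B$. In $A$ we have $xca=x'c'$ with $x'\in T_A\cup\{1\}$ and $c'\in C$. The normal form of $ga$ is $wx'c'$. The same computation is valid in $\Gamma_1$, which gives (a). Under the assumptions of (c) we have $x=1$ and $x'\in T_A$, so
\[ j(a)=j(ca)=j(x'c')=\chi(c')=h(ga). \]

Now write the normal form of $g$ as $wyc$, where $y\in T_B\cup\{1\}$ and $w$ is empty or has its last letter in $T_A$. In $B$ we have
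\[ y\,\iota_0(c)\,b=y'\,\iota_0(c') \]
with $y'\in T_B\cup\{1\}$ and $c'\in C$. The normal form of $gb$ is $wy'c'$. Since $\chi$ vanishes on $T_B$, we get $\chi(c')=\chi(c)+\chi(b)$. Substituting \eqref{equation:difference} on both sides gives
\[ y'\,\iota_1(c')=y\,\iota_1(c)\,\delta(\chi(c))^{-1}\,b\,\delta(\chi(c')), \]
which proves (b). Under the assumptions of (d) we have $y=1$ and $y'\in T_B$.
\end{proof}

The factor $B$ may be distorted in the two amalgams. The next lemma shows that the induced metrics are comparable all the same.

\begin{lemma}\label{lemma:factors}
For $a\in A$ and $b\in B$ we have $\abs a_0=\abs a_1=\abs a_A$ and $\abs b_1\le(1+\lambda^2)\abs b_0$.
\end{lemma}

\begin{proof}
The first claim follows from the retractions onto $A$. If $b=\iota_0(c)$, then $\abs b_0=\abs c_A$, and \eqref{equation:difference} and \eqref{equation:constants} give
\begin{equation}\label{equation:edge}
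\abs b_1\le\abs{\iota_1(c)}_1+\abs{\delta(\chi(c))}_B\le(1+\lambda^2)\abs c_A.
\end{equation}

For $g\in\Gamma_0$ let $y(g)$ be the first letter of the normal form if this letter exists and lies in $T_B$, and let $y(g)=1$ otherwise. If $g\in B$, then $y(g)$ represents the coset $g\,\iota_0(C)$. The computations in the previous proof show that $y(ga)=y(g)$ for all $a\in A$, and that $y(gb)=y(g)$ for all $b\in B$ if $g\notin B$.

Take a shortest word for an arbitrary $b\in B$ in $\Gamma_0$. Mark each letter from $S_B$ for which the preceding prefix represents an element of $B$. Consider a maximal subword without marked letters. The prefixes ending just before it and at its last letter both represent elements of $B$, and $y$ takes the same value on them. Hence the subword represents an element of $\iota_0(C)$. Applying \eqref{equation:edge} to each such subword proves the second claim.
\end{proof}

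We call a product $b_0a_1b_1\dotsm a_mb_m$ in $\Gamma_0$ \emph{reduced} if all $a_i$ lie in $A\setminus C$, all $b_i$ lie in $B$, and $b_i\notin\iota_0(C)$ for $0<i<m$.

\begin{lemma}\label{lemma:reduced}
Every $g\in\Gamma_0$ is a reduced product with $\sum_i\abs{a_i}_0+\sum_i\abs{b_i}_0=\abs g_0$.
\end{lemma}

\begin{proof}
Start from a shortest word, viewed as a product of elements of $A\cup B$. As long as two neighbouring factors both lie in $A$ or both lie in $B$, replace them by their product. This does not increase the sum of the lengths. If at least two factors remain at the end, then none lies in $A\cap B=C$ and they alternate between $A$ and $B$. Insert trivial factors $b_0$ and $b_m$ where necessary.
\end{proof}

\begin{lemma}\label{lemma:offsets}
Let $g\in\Gamma_0$ and let $b_0a_1b_1\dotsm a_mb_m$ be reduced. Define $g_0=g$, $g_i'=g_ib_i$ and $g_{i+1}=g_i'a_{i+1}$. Then there is an index $p\in\{1,\dotsc,m+1\}$ such that
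\[ h(g_{i-1}')=j(a_i^{-1}) \quad\text{for } 1\le i<p
   \qquad\text{and}\qquad
   h(g_i)=j(a_i) \quad\text{for } p<i\le m. \]
Moreover, $\abs{h(x)}\le\lambda\abs x_0$ for all $x\in\Gamma_0$.
\end{lemma}

\begin{proof}
Let $p$ be the least $i\in\{1,\dotsc,m\}$ such that $g_i$ ends in $T_A$, and let $p=m+1$ if there is none. For $1\le i<p$ apply Lemma~\ref{lemma:rules}(c) to $g_{i-1}'=g_ia_i^{-1}$. This gives the first formula.

Suppose that $1\le i<m$ and that $g_i$ ends in $T_A$. By Lemma~\ref{lemma:rules}(d), $g_i'$ does not end in $T_A$. By Lemma~\ref{lemma:rules}(c), $g_{i+1}$ ends in $T_A$ and $h(g_{i+1})=j(a_{i+1})$. Induction from $i=p$ gives the second formula.

For the last claim write $x$ as in Lemma~\ref{lemma:reduced} and take $g=1$. If $m=0$, then $h(x)=\chi(b_0)$. Otherwise $g_0'=b_0$ does not end in $T_A$, so the same induction gives $h(g_i)=j(a_i)$ for all $i\ge1$. Hence $h(x)=j(a_m)+\chi(b_m)$. In both cases \eqref{equation:constants} applies.
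\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:regluing}]
Let $g,g'\in\Gamma_0$, and put $D=d_0(g,g')$ and $r=\abs g_0+\abs{g'}_0$. Write $g^{-1}g'$ as in Lemma~\ref{lemma:reduced} and use the notation of Lemma~\ref{lemma:offsets}. By parts (a) and (b) of Lemma~\ref{lemma:rules},
\[ f(g)^{-1}f(g')=\tilde b_0a_1\tilde b_1\dotsm a_m\tilde b_m,
   \qquad\text{where}\quad \tilde b_i=\delta(h(g_i))^{-1}\,b_i\,\delta(h(g_i')). \]
By Lemma~\ref{lemma:factors}, the elements $a_i$ and $b_i$ have total length at most $(1+\lambda^2)D$ in $\Gamma_1$. It remains to bound the factors $\delta$.

Recall that $h(g_i')=h(g_i)+\chi(b_i)$. Lemma~\ref{lemma:offsets} therefore yields
\[ \max\{\abs{h(g_i)},\abs{h(g_i')}\}\le
\begin{cases}
\lambda(\abs{a_{i+1}}_0+\abs{b_i}_0) & \text{if } i<p-1,\\
\lambda(\abs{a_i}_0+\abs{b_i}_0) & \text{if } i>p.
\end{cases} \]
Each $a_i$ and each $b_i$ occurs at most once on the right-hand side. Since $\abs{\delta(n)}_B\le\lambda\abs n$, the factors $\delta$ with these indices have total length at most $2\lambda^2D$.

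At most four factors $\delta$ are left, namely those with $i\in\{p-1,p\}$. All the points $g_i$ and $g_i'$ have length at most $\abs g_0+D\le2r$. By the last claim of Lemma~\ref{lemma:offsets}, each remaining factor has length at most $\lambda v(2\lambda r)$. Altogether,
\[ d_1(f(g),f(g'))\le(1+3\lambda^2)\,D+4\lambda\,v(2\lambda r). \]
As $v(2\lambda r)=O(v(r))$, the map $f$ is $O(v)$-Lipschitz.
\end{proof}

\section{A lamplighter subgroup with an offset function}
\label{section:lamplighter}

From now on $C$ is the lamplighter group $(\Z/2)^2\wr\Z=K\rtimes\gen t$. Here $K$ is the $\F_2$-vector space with basis $\alpha_n,\beta_n$ $(n\in\Z)$, written multiplicatively, and conjugation by $t$ raises the indices by one.

\begin{proposition}\label{proposition:host}
There are a finitely presented group $A$ containing $C$ and a homomorphism $\chi\colon A\to\Z$ with $\chi(t)=1$ and $\chi(K)=0$, such that $(A,C,\chi)$ has an offset function.
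\end{proposition}

\begin{proof}
Let $R=\F_2[x,x^{-1},(1+x)^{-1}]$, and let the two basis vectors of $\Z^2$ act on $R$ as multiplication by $x$ and by $1+x$. By the Rips construction~\cite{rips}, every finitely presented group is the quotient of a torsion-free hyperbolic group by a finitely generated normal subgroup. We apply this to $\Z^2$ and obtain an exact sequence
\[ 1\longrightarrow L\longrightarrow Q\longrightarrow\Z^2\longrightarrow1. \]
Put $A=R\rtimes Q$, where $Q$ acts through $\Z^2$. Let $\chi$ be the first coordinate of the map $A\to\Z^2$.

We first check that $A$ is finitely presented. Let $\xi,\eta\in Q$ lift the basis vectors of $\Z^2$. Extend a finite presentation of $Q$ by a generator $\alpha$, by the relations
\[ \alpha^2=1,\qquad [\alpha,\xi\alpha\xi^{-1}]=1,\qquad \eta\alpha\eta^{-1}=\alpha\,\xi\alpha\xi^{-1}, \]
and by relations saying that $\alpha$ commutes with a finite generating set of $L$. The resulting group $\hat A$ maps onto $A$, with $\alpha$ sent to the unit of the ring $R$. The subgroup $L$ is normal in $\hat A$ and injects into $A$. The induced map $\hat A/L\to R\rtimes\Z^2$ is an isomorphism by Lemma~\ref{lemma:baumslag}. Hence $\hat A\cong A$.

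Let $t\in Q$ lift $(1,1)$. It acts on $R$ as multiplication by $z=x^2+x$. The ring $\F_2[x]$ is a free $\F_2[z]$-module with basis $1,x$. Inverting $z$ shows that $R$ is a free $\F_2[z,z^{-1}]$-module with the same basis. Thus $R\rtimes\gen t$ is a copy of $C$, with $K=R$.

Since $(1,1)$ is primitive, $t$ is not a proper power in $Q$. Choose a shortest element $q$ in each double coset of $\gen t$ in $Q$ other than $\gen t$. By Lemma~\ref{lemma:hyperbolic}, the image in $Q$ of an element $a\in A\setminus C$ has a unique expression $t^mqt^n$ with $q$ among the chosen elements, and $\abs n=O(\abs a)$. Put $j(a)=n$. Each $c\in C$ has image $t^{\chi(c)}$ in $Q$, so $j(cac')=j(a)+\chi(c')$.
\end{proof}

\begin{remark}
The group $R\rtimes\Z^2$ is already finitely presented and contains $C$. It admits no offset function, because $\Z^2$ centralizes $t$. This is the reason for passing to $Q$.
\end{remark}

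\section{An extension of the lamplighter group}
\label{section:extension}

Our two homomorphisms must agree on $K$, but they must enforce different relations. This leads us to an extension of $C$ which splits over $K$ and yet requires infinitely many relations to be collapsed onto $C$.

\begin{proposition}\label{proposition:extension}
There is an exact sequence $1\to N\to\tilde C\to C\to1$ with the following properties.
\begin{compactenum}[\normalfont(a)]
\item The group $\tilde C$ is finitely generated and has solvable word problem.
\item The group $N$ is abelian. It is the union of a strictly increasing sequence $1=N_0<N_1<\dotsb$ of normal subgroups of $\tilde C$.
\item There is a homomorphism $\sigma\colon K\to\tilde C$ which lifts the inclusion of $K$ in $C$. Words for $\sigma(\alpha_n)$ and $\sigma(\beta_n)$ can be computed from $n$.
\end{compactenum}
\end{proposition}

\begin{proof}
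Let $W$ be the additive group of all functions $\Z^2\to\F_3$. Let $\alpha_m$ act on $W$ by changing the sign on the row $\{m\}\times\Z$, let $\beta_n$ change the sign on the column $\Z\times\{n\}$, and put $(t\cdot w)(m,n)=w(m-1,n-1)$. This is an action of $C$.

Write $w_m$ for the indicator function of the row $\{m\}\times\Z$ and $e_{m,n}$ for that of the point $(m,n)$. In $W\rtimes C$ put $\tilde\alpha_m=w_m\alpha_m$, so that $\tilde\alpha_m=t^m\tilde\alpha_0t^{-m}$. Define
\[ \tilde C=\gen{t,\tilde\alpha_0,\beta_0}\le W\rtimes C. \]
The elements $\tilde\alpha_m$ are commuting involutions, because $\alpha_m$ negates $w_m$ and fixes $w_{m'}$ for $m'\ne m$. Furthermore,
\begin{equation}\label{equation:commutator}
\tilde\alpha_m\beta_n\tilde\alpha_m^{-1}\beta_n^{-1}=w_m-\beta_n\cdot w_m=2e_{m,n}=-e_{m,n}.
\end{equation}
Hence $\tilde C$ contains the normal subgroup $N$ of finitely supported functions. Modulo $N$ the three generators of $\tilde C$ satisfy all defining relations of $C$. So $N$ is the kernel of the projection $\tilde C\to C$.

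Let $N_k$ be spanned by the $e_{m,n}$ with $\abs{m-n}<k$. These subgroups are invariant under $C$, and (b) follows.

For (a) consider a word of length $\ell$ in the generators. We can decide whether it is trivial in $C$. If so, we rewrite it as a product of elements $\tilde\alpha_m$ and $\beta_n$ with $\abs m,\abs n\le\ell$, each occurring an even number of times. It represents a function $w\in N$ whose values can be computed. If $\abs m>\ell$, no factor has a translation part at $(m,n)$. If $\abs n>\ell$, only the involution $\tilde\alpha_m$ affects the coordinate $(m,n)$. In both cases $w(m,n)=0$. So only finitely many values need to be checked.

For (c) define $\omega\in W$ by $\omega(m,n)=-1$ if $\abs m\le\abs n$, and $\omega(m,n)=0$ otherwise. Let $\sigma$ be conjugation by $\omega$, that is, $\sigma(k)=(\omega-k\cdot\omega)\,k$. Since $-2=1$ in $\F_3$, we find
\[ \sigma(\alpha_m)=\Bigl(-\sum_{\abs n<\abs m}e_{m,n}\Bigr)\tilde\alpha_m,
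   \qquad
   \sigma(\beta_n)=\Bigl(\sum_{\abs m\le\abs n}e_{m,n}\Bigr)\beta_n, \]
where the first sum runs over $n$ and the second over $m$. Both sums are finite. Thus $\sigma(K)\subseteq\tilde C$, and \eqref{equation:commutator} provides the required words.
\end{proof}

\section{Finite presentability}
\label{section:main}

Recall that finitely presented groups are of type $\FP_2$. A finitely generated group is of type $\FP_2$ if and only if its relation module with respect to some (equivalently, every) finite generating set is finitely generated, see \cite[Chapter~VIII]{brown}.

\begin{theorem}\label{theorem:main}
There are a finitely presented group $G$ and a finitely generated group $H$, not of type $\FP_2$, which are $O(\log)$-bilipschitz equivalent. The equivalence can be chosen bijective. In particular, neither finite presentability nor type $\FP_2$ is invariant under sublinear bilipschitz equivalence of finitely generated groups.
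\end{theorem}

We first define the groups. Take $(A,C,\chi)$ from Proposition~\ref{proposition:host} and $\tilde C,N_k,\sigma$ from Proposition~\ref{proposition:extension}. Put $N_\infty=N$. For $0\le k\le\infty$ let
\[ \Delta_k=C*_K(\tilde C/N_k), \]
where $K$ is embedded in the second factor by $\sigma$. Let $\tau_0,\tau_1\in\Delta_k$ be the copies of $t$ in the first and the second factor. Both have infinite order.

The group $\Delta_0$ is finitely generated. It is recursively presented by parts (a) and (c) of Proposition~\ref{proposition:extension}. Higman's theorem~\cite{higman} states that every such group embeds in a finitely presented group. Fix a finitely presented group $E$ containing $\Delta_0$.

Write $g\mapsto\bar g$ for the quotient map $\Delta_0\to\Delta_k$. Let $P_k$ be the HNN extension of $E\times\Delta_k$ with three stable letters $u,y_0,y_1$ and relations
\begin{align}
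u\,(g,1)\,u^{-1}&=(g,\bar g) && (g\in\Delta_0), \label{equation:graph}\\
y_\nu\,(1,\tau_\nu)\,y_\nu^{-1}&=(1,\tau_\nu^2) && (\nu=0,1). \label{equation:distortion}
\end{align}
We regard $\Delta_k$ as the subgroup $1\times\Delta_k$ of $P_k$. In this way $N\le\tilde C\le P_0$. Comparing presentations shows that $P_k$ is the quotient of $P_0$ by the normal closure of $N_k$.

Put $P=P_\infty$. Since $\Delta_\infty=C*_KC$, the inclusions of its first and second factor give homomorphisms $\pi_0,\pi_1\colon C\to P$. We define
\[ G=\Gamma(P,\pi_1) \qquad\text{and}\qquad H=\Gamma(P,\pi_0). \]
Both groups are finitely generated.

\begin{lemma}\label{lemma:presented}
The groups $P_0$ and $G$ are finitely presented.
\end{lemma}

\begin{proof}
Let $X$ be a finite generating set of $\Delta_0\le E$, and let $\bar X$ be its copy in the second factor of $E\times\Delta_0$. Extend a finite presentation of $E$ by the generators $\bar X,u,y_0,y_1$. Impose that $\bar X$ commutes with the generators of $E$, the relations \eqref{equation:graph} for $g\in X$, and the relations \eqref{equation:distortion}. For every relator $w$ of $\Delta_0$, these finitely many relations imply
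\[ 1=u\,w(X)\,u^{-1}=w(X)\,w(\bar X)=w(\bar X). \]
They therefore present $P_0$.

Let $\rho\colon\tilde C\to C\le A$ be the projection. Let $\hat G$ be the quotient of the free product $A*(A\times P_0)$ by the relations
\[ \rho(g)=(\rho(g),g), \]
where $g$ runs through a finite generating set of $\tilde C$. Then $\hat G$ is finitely presented. Both sides of the relation are homomorphisms in $g$, so it holds for all $g\in\tilde C$. For $g\in N$ it says that $(1,g)$ is trivial. Hence we may replace $P_0$ by $P$ in the definition of $\hat G$ without changing the group. The relations then read $c=(c,\pi_1(c))$ for $c\in C$. Thus $\hat G\cong G$.
\end{proof}

\begin{lemma}\label{lemma:notpresented}
The group $H$ is not of type $\FP_2$.
\end{lemma}

\begin{proof}
For every $k$ the first factor of $\Delta_k$ gives a homomorphism $C\to P_k$, which we again call $\pi_0$. Put $H_k=\Gamma(P_k,\pi_0)$, and let $M_k$ be the normal closure of $N_k$ in $H_0$. Then $H_k=H_0/M_k$ and $H=H_0/M$, where $M=\bigcup_{k<\infty}M_k$.

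Fix $k<\infty$ and consider the groups
\[ N/N_k\ \le\ \ker(\Delta_k\to\Delta_\infty)\ \le\ \ker(P_k\to P)\ \le\ \ker(H_k\to H)=M/M_k. \]
Each of the three kernels meets the edge groups of the corresponding splitting trivially. Indeed, $K$ embeds in $\Delta_\infty$, the groups $\Delta_0\times1$, $\gen{\tau_0}$ and $\gen{\tau_1}$ embed in $P$, and $C$ embeds in $H$.

The intersections of these kernels with the vertex groups $\tilde C/N_k$, $E\times\Delta_k$ and $A\times P_k$, respectively, are the preceding terms of the chain. By Lemma~\ref{lemma:retract}, each term is a retract of the next. Hence $M/M_k$ maps onto the non-trivial abelian group $N/N_k$. Therefore
\begin{equation}\label{equation:notperfect}
M\ne M_k\,[M,M] \qquad\text{for all } k<\infty.
\end{equation}

Since $H_0$ is finitely generated, $M/[M,M]$ is a quotient of the relation module of $H$ with respect to a finite generating set. If $H$ were of type $\FP_2$, this quotient would be a finitely generated $\Z H$-module. Its generators would lie in the image of a single $M_k$, contrary to \eqref{equation:notperfect}.
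\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The homomorphisms $\pi_0$ and $\pi_1$ agree on $K$, and $\pi_\nu(t)=\tau_\nu$. The relations \eqref{equation:distortion} and the binary expansion of $n$ give $\abs{\tau_\nu^n}_P=O(\log(e+\abs n))$. Consequently,
\[ \abs{\pi_0(t)^{-n}\pi_1(t)^n}_P\le\abs{\tau_0^n}_P+\abs{\tau_1^n}_P=O(\log(e+\abs n)). \]
So $\pi_0$ and $\pi_1$ are $\log$-close. By Proposition~\ref{proposition:host}, Theorem~\ref{theorem:regluing} applies and gives a bijective $O(\log)$-bilipschitz equivalence between $H$ and $G$. The remaining assertions are Lemmas~\ref{lemma:presented} and~\ref{lemma:notpresented}.
\end{proof}

\section{The size of the error}
\label{section:limits}

Fix a finite presentation of a group $G$. Let $D(r)$ be the least number which is at least $r$ and has the following property: every loop of length at most $r$ at the identity has a van Kampen diagram whose vertices map into the ball of radius $D(r)$. We call $D$ the \emph{isodiametric function}. The next statement adapts Cornulier's theorem for linear $D$ \cite[Theorem~1.18]{cornulier2019}.

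\begin{proposition}\label{proposition:isodiametric}
Suppose that $v(D(r))=o(r)$. Then every finitely generated group $H$ which is $O(v)$-bilipschitz equivalent to $G$ is finitely presented.
\end{proposition}

\begin{proof}
Let $f\colon H\to G$ and $f'\colon G\to H$ realize the equivalence. Take a loop $\gamma$ of large length $r$ at the identity of $H$, and put $\ell=\lceil v(r)\rceil$. Mark $O(r/\ell)$ vertices which cut $\gamma$ into arcs of length at most $\ell$. Join the images under $f$ of consecutive marks by geodesics. These have length $O(\ell)$ and form a loop of length $O(r)$. This loop has a van Kampen diagram in a ball of radius $D(cr)+c$ about the identity, where $c$ does not depend on $\gamma$.

Apply $f'$ to the vertices of the diagram and join the images of adjacent vertices by geodesics. Each face yields a loop of length $O(V)$, where $V=v(D(cr))$. For each arc of $\gamma$, the images of the vertices on the corresponding part of the boundary lie within distance $O(\ell)$ of the initial point of the arc. Join them to that point by geodesics.

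This writes $\gamma$ as a product of conjugates of loops of length $O(V)=o(r)$. Every sufficiently long relation of $H$ therefore follows from shorter ones.
\end{proof}

\begin{remark}
In particular, $O(\log)$-bilipschitz equivalences preserve finite presentability when $\log D(r)=o(r)$. Theorem~\ref{theorem:main} shows that the condition on $D$ cannot be dropped.
\end{remark}

Finally, the logarithm is the smallest unbounded error that closeness of two gluing homomorphisms can produce.

\begin{proposition}\label{proposition:optimal}
Let $\iota_0,\iota_1\colon C\to B$ be homomorphisms between arbitrary finitely generated groups. If $d(\iota_0(c),\iota_1(c))=o(\log\abs c)$ as $\abs c\to\infty$, then $d(\iota_0(c),\iota_1(c))$ is bounded.
\end{proposition}

\begin{proof}
The formula $b\cdot c=\iota_0(c)^{-1}\,b\,\iota_1(c)$ defines a right action of $C$ on $B$. We must show that the orbit of $1$ is finite. If it is infinite, the elements of length at most $r$ in $C$ move $1$ to at least $r+1$ distinct points. These points lie in a ball of radius $o(\log r)$ in $B$, which has only $r^{o(1)}$ elements. This is impossible for large $r$.
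\end{proof}

We do not know whether finite presentability is preserved by all equivalences with error $o(\log r)$.

\appendix

\section{Three standard facts}
\label{appendix:known}

The first fact is the characteristic two version of Baumslag's presentation~\cite{baumslag}. The ring $R$ and the action of $\Z^2$ are those of Section~\ref{section:lamplighter}.

\begin{lemma}\label{lemma:baumslag}
The group $R\rtimes\Z^2$ has the presentation
\[ \bigl\langle\alpha,\xi,\eta \bigm| \alpha^2=[\xi,\eta]=[\alpha,\xi\alpha\xi^{-1}]=1,\ \eta\alpha\eta^{-1}=\alpha\,\xi\alpha\xi^{-1}\bigr\rangle. \]
\end{lemma}

\begin{proof}
Put $\gamma_n=\xi^n\alpha\xi^{-n}$, so that $\eta\gamma_n\eta^{-1}=\gamma_n\gamma_{n+1}$. Suppose that $\gamma_i$ and $\gamma_k$ commute whenever $\abs{i-k}\le n$, as is the case for $n=1$. Conjugating $[\gamma_0,\gamma_n]=1$ by $\eta$ gives $[\gamma_0\gamma_1,\gamma_n\gamma_{n+1}]=1$. Since $\gamma_1$ and $\gamma_n$ commute with all four elements involved, we get $[\gamma_0,\gamma_{n+1}]=1$.

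By induction the $\gamma_n$ generate an elementary abelian $2$-group $U$. The normal closure of $\alpha$ is the increasing union of the groups $\eta^{-k}U\eta^k$. It is thus a cyclic $R$-module, and the quotient by it is $\Z^2$. The natural homomorphism onto $R\rtimes\Z^2$ sends its generator to $1\in R$, and hence is injective.
\end{proof}

The second fact uses that, in a torsion-free hyperbolic group, cyclic subgroups are undistorted and maximal cyclic subgroups are malnormal, see \cite[Chapter~III.$\Gamma$]{bh}.

\begin{lemma}\label{lemma:hyperbolic}
Let $Q$ be a torsion-free hyperbolic group, and let $t\ne1$ not be a proper power. There is a constant $\lambda$ with the following property. If $q\notin\gen t$ is a shortest element of $\gen tq\gen t$, then the map $(m,n)\mapsto t^mqt^n$ is injective and $\abs n\le\lambda\abs{t^mqt^n}$.
\end{lemma}

\begin{proof}
Injectivity follows from the malnormality of $\gen t$. Put $\ell=\abs{t^mqt^n}$, so that $1\le\abs q\le\ell$. Consider the quadrilateral with corners $1$, $t^m$, $t^mq$ and $t^mqt^n$. Let its first and third sides run along cosets of $\gen t$, and let the other two sides be geodesics. The sides are uniform quasi-geodesics. Hence each side lies in a neighbourhood of the other three whose radius depends only on $Q$ and $t$.

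Consider the $\abs n+1$ points $t^mqt^k$ on the third side. Only $O(\ell)$ of them are close to one of the two geodesic sides. Each remaining point is close to some $t^i$, and then $t^{m-i}qt^k$ lies in a fixed ball. By injectivity this element determines $k$. So the number of remaining points is bounded, and $\abs n=O(\ell)$.
\end{proof}

\begin{lemma}\label{lemma:retract}
Let $M$ be a normal subgroup of the fundamental group of a graph of groups, and suppose that $M$ meets all edge groups trivially. Then $M\cap V$ is a retract of $M$ for every vertex group $V$.
\end{lemma}

\begin{proof}
Being normal, $M$ acts on the Bass--Serre tree with trivial edge stabilizers. By the structure theorem \cite[Section~I.5]{serre}, every vertex stabilizer of this action is a free factor of $M$.
\end{proof}

\end{document}
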